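\documentclass{amsart}

\usepackage{enumerate,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{assumption}{Assumption~A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hr}{\hat\rho}
\newcommand{\hu}{\widehat u}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
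\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Overdetermined problems on symmetric spaces]{Solutions of arbitrary size to the overdetermined boundary problem on symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Neumann constants for which Serrin's overdetermined problem can be solved on a bounded domain of a symmetric space of noncompact type and of any rank. The same is done for semilinear equations with an analytic, concave, nonincreasing nonlinearity. The solutions we construct form a curve of strictly convex domains that joins a point to the whole space, and all but a discrete set of them are locally unique up to isometry. We also find the shape of the large convex invariant solution domains: they approach a polytope, with a correction given by the logarithm of the first Dirichlet eigenfunction of a facet.
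\end{abstract}

\maketitle

\section{Introduction}

Let $M=\G/\K$ be a Riemannian symmetric space of noncompact type, with metric~$g$, dimension~$n$ and rank~$k$. Here $\G$ is the identity component of the isometry group and $\K$ is the isotropy group of a base point~$o$. This paper deals with the bounded domains $\Om\subset M$ on which there is a solution $u>0$ to the overdetermined problem
\begin{equation}\label{eq:P}
\left\{
\begin{array}{rcll}
\De_g u+G(u)&=&0 & \text{in } \Om\\
u&=&0 & \text{on } \pd\Om\\
\langle\nabla_g u,\nu\rangle&=&-c & \text{on } \pd\Om,
\end{array}
\right.
\end{equation}
where $c$ is a constant and $\nu$ is the outer unit normal. It is understood that $\pd\Om$ is of class~$C^2$ and that $u\in C^2(\overline\Om)$. The model case is Serrin's problem, $G(z)=1$. More generally, we make the following hypothesis throughout, which also covers nonlinearities such as $1-z$, $1-z^2$ or $2-e^z$:

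\begin{assumption}
The function $G$ is real analytic in a neighborhood of $[0,\infty)$, it is concave and nonincreasing on $[0,\infty)$, and $G(0)>0$.
\end{assumption}

In Euclidean space, the bounded solution domains are balls by the theorem of Serrin~\cite{Serrin}, and the same is true in real hyperbolic space~\cite{KP}. In the other spaces of rank one, geodesic balls still give solutions of every size, since the equation for radial functions is an ODE. For these spaces, Kalaj has recently shown that balls also solve the isoperimetric problem~\cite{Kalaj}. When $k\geq2$, however, geodesic spheres do not have constant mean curvature, and there is no explicit candidate for a solution domain.

To our knowledge, the existence and symmetry results for bounded solution domains that cover all symmetric spaces of higher rank are perturbative. Pacard and Sicbaldi~\cite{PS}, Delay and Sicbaldi~\cite{DS} and Fall and Minlend~\cite{FM} solved linear overdetermined problems on compact manifolds by deforming small geodesic balls. Dom\'\i nguez-V\'azquez, Enciso and Peralta-Salas~\cite{DEP} did so for semilinear equations, also on noncompact homogeneous spaces. They proved that, in a symmetric space, small and nearly round solutions are invariant under the isotropy group of their center. Such a domain is determined by the hypersurface~$L$ in which its boundary meets a maximal flat, and they posed the problem of finding the shape of~$L$, especially in rank two~\cite[Section~6]{DEP}. Similar questions about soap bubbles go back to Hsiang~\cite{Hsiang}; see also~\cite{Koike} for small bubbles. In rank two an invariant soap bubble is governed by an ODE, whereas \eqref{eq:P} remains a free boundary problem. Shape optimization, as carried out in~\cite{LS} for the first eigenvalue, is not limited to small volumes, but it controls neither the topology of the domain nor, in high dimension, the smoothness of its boundary.

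Our first goal is to settle the existence problem without any smallness assumption. Let $h>0$ be the volume entropy of~$M$, which equals $2|\rho|$ if $\rho$ is half the sum of the positive roots counted with multiplicity. We set
\[
c_*:=U'(0),
\]
where $U$ is the only solution of $U''-hU'+G(U)=0$ on $[0,\infty)$ such that $U(0)=0$ and $U'$ is positive and bounded. For Serrin's problem, $c_*=1/h$.

\begin{theorem}\label{th:main}
Problem~\eqref{eq:P} has a solution on some bounded domain of~$M$ if and only if $0<c<c_*$. Moreover, there is a continuous curve of solutions $(\Om_s,u_s,c_s)$, $s\in(0,\infty)$, with the following properties:
\begin{enumerate}[{\rm (i)}]
\item $\Om_s$ and $u_s$ are $\K$-invariant, and the Hessian of $u_s$ is negative definite on~$\overline{\Om}_s$. In particular, $\Om_s$ is a strictly convex domain diffeomorphic to a ball. Its boundary is analytic.
\item As $s\to0$, $c_s\to0$ and $\Om_s$ shrinks to~$o$, becoming round after rescaling. As $s\to\infty$, $c_s\to c_*$ and $\Om_s$ exhausts~$M$.
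\end{enumerate}
Consequently, there are strictly convex solution domains of every volume.
\end{theorem}

The strategy is to continue the small solutions while keeping $u$ concave. On a maximal flat, the equation has a drift with coefficients $\coth\al(x)$, where $\al$ runs over the positive roots. Their strict convexity prevents the Hessian of~$u$ from degenerating at an interior point. The Neumann condition forces the relevant third derivative to vanish on the boundary, so the same computation applies there. Concavity then provides curvature bounds, and a barrier and a stability inequality bound the diameter as long as $c$ stays away from~$c_*$. The curve is obtained from Dancer's theory of analytic continuation~\cite{Dancer,BT}. Proving convexity by deformation is an idea of Caffarelli--Friedman~\cite{CF} and Korevaar--Lewis~\cite{KL}. For maximum principles for pure second derivatives see~\cite{CW,NS}, and for convexity in Euclidean Bernoulli problems see~\cite{HS}.

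The analyticity of the curve lets us carry the symmetry theorem of~\cite{DEP} from small domains to domains of any size, apart from a discrete set. In the next statement no symmetry is assumed of the competing domain, and closeness refers to the $C^{2,1/2}$~norm.

\begin{theorem}\label{th:rigid}
There is a closed discrete set $\cE\subset(0,\infty)$, bounded away from~$0$, such that the following holds for each $s\notin\cE$. Any domain close enough to $\Om_s$ on which~\eqref{eq:P} has a solution, for some~$c$, is the image of one of the domains $\Om_{s'}$ under an isometry of~$M$. In particular, it is invariant under the isotropy group of a point. If $c=c_s$, one can take $s'=s$.
\end{theorem}

We finally turn to the shape of~$L$. Identify a maximal flat through~$o$ with its tangent space $\fa\subset T_oM$, and let $W$ be the Weyl group and $\fa^+$ the open Weyl chamber. A $\K$-invariant domain is determined by the $W$-invariant set $D:=\Om\cap\fa$, and $L=\pd D$. Let $\hr:=\rho/|\rho|\in\fa^+$, and write the points of $\fa$ as $y+t\hr$ with $y\perp\hr$. Consider the sets
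\[
\cP:=\{x\in\fa:\langle\sigma\hr,x\rangle\leq1\text{ for all }\sigma\in W\},\qquad
\Gamma:=\{\eta\perp\hr:\eta+\hr\in\fa^+\}.
\]
Then $\cP$ is a compact polytope with one facet in each chamber, and $\Gamma$ is an open simplex of dimension $k-1$, congruent to the interior of each facet. We denote by $\la_1(\Gamma)$ its first Dirichlet eigenvalue and by $\vp_1$ the corresponding eigenfunction, normalized by $\max\vp_1=1$. To each $c\in(0,c_*)$ we associate the number $H>h$ that one must put in place of~$h$ in the definition of~$c_*$ in order to obtain~$c$. For Serrin's problem, $H=1/c$.

\begin{theorem}\label{th:shape}
Suppose that $k\geq2$, and let $\Om_j$ be any sequence of convex $\K$-invariant solution domains with $c_j\to c_*$. Set $R_j:=\sup_{x\in D_j}\langle\hr,x\rangle$. Then $R_j\to\infty$ and:
\begin{enumerate}[{\rm (i)}]
\item $R_j^{-1}D_j$ converges to $\cP$ in the Hausdorff distance.
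\item Near the facet $R_j(\hr+\Gamma)$, the hypersurface $L_j$ is a graph $t=\tau_j(y)$ with
\[
\tau_j(R_j\eta)=R_j+\frac2h\log\vp_1(\eta)+o(1),
\]
uniformly for $\eta$ in compact subsets of\/~$\Gamma$.
\item $(H_j-h)R_j^2\to 2\la_1(\Gamma)/h$.
\end{enumerate}
\end{theorem}

Thus the limit shape does not depend on the nonlinearity. In rank two, $L$~approaches a polygon, which is a regular hexagon for $\mathrm{SL}_3(\R)/\mathrm{SO}_3$. Writing $\Gamma=(a,b)$, each side is rounded off according to the law
\[
t=R+\frac2h\log\sin\Big(\pi\,\frac{y/R-a}{b-a}\Big)+o(1).
\]
This solves the problem raised in~\cite{DEP} for large convex domains. We do not prove that every bounded solution domain is invariant under an isotropy group, that the solution with a given~$c$ is globally unique, or that $\cE$ is empty.

The paper is organized as follows. In Section~\ref{S.profiles} we study one-dimensional solutions and use them to estimate the Neumann constant. Theorem~\ref{th:main} is proved in Section~\ref{S.main} and Theorem~\ref{th:rigid} in Section~\ref{S.rigid}. Section~\ref{S.shape} contains the proof of Theorem~\ref{th:shape}.

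\section{Analysis of the one-dimensional profiles and of the radial equation}\label{S.profiles}

We start with the profiles. Let $z_0$ be the positive zero of~$G$, with $z_0:=\infty$ if $G$ is constant.

\begin{proposition}\label{P.ode}
For each $\ka>0$ there is a unique solution $U_\ka$ on $[0,\infty)$ of
\[
U''-\ka U'+G(U)=0,\qquad U(0)=0,
\]
whose derivative is positive and bounded. It is concave, has bounded second derivative, and maps $[0,\infty)$ onto $[0,z_0)$. The function $\Psi_\ka:=U_\ka'\circ U_\ka^{-1}$ is decreasing in~$\ka$. The function $\gamma(\ka):=U_\ka'(0)$ is decreasing and locally bi-Lipschitz, and it tends to~$0$ as $\ka\to\infty$.
\end{proposition}

\begin{proof}
If $G$ is constant, then $U_\ka(t)=G(0)t/\ka$ and everything is clear. Otherwise $G'(z_0)<0$ by concavity, so $(z_0,0)$ is a saddle point in the phase plane. An increasing solution that exceeds~$z_0$ satisfies $U''\geq\ka U'$ from then on. Hence the only candidate is the branch of the stable manifold on which $U<z_0$. Along it,
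\[
U'(t)=\int_t^\infty e^{-\ka(t'-t)}G(U(t'))\,dt',
\]
so $0<\ka U'\leq G(U)$ and $U''\leq0$ as long as $U\geq0$. Followed backwards, this branch therefore reaches $U=0$ in finite time. This gives $U_\ka$, together with the bounds $\ka U_\ka'\leq G(0)$ and $|U_\ka''|\leq G(0)$.

In terms of $\Psi_\ka$ the equation reads
\begin{equation}\label{eq:Psi}
\Psi_\ka\Psi_\ka'=\ka\Psi_\ka-G.
\end{equation}
For $\ka<\ka'$, this yields a linear ODE for $\Psi_\ka^2-\Psi_{\ka'}^2$, a function that vanishes at~$z_0$. Integrating it we get
\[
(\Psi_\ka^2-\Psi_{\ka'}^2)(z)=2(\ka'-\ka)\int_z^{z_0}\Psi_{\ka'}(\zeta)\exp\bigg(-\int_z^\zeta\frac{2\ka}{\Psi_\ka+\Psi_{\ka'}}\bigg)\,d\zeta .
\]
This proves the monotonicity. By the monotonicity, when $z=0$ the integral lies between two positive constants for $\ka,\ka'$ in a compact interval. The remaining claims follow.
\end{proof}

With this notation, $c_*=\gamma(h)$ and $H=\gamma^{-1}(c)$.

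Let us recall some standard facts about symmetric spaces~\cite{Helgason}. We regard the positive roots $\al$ as vectors of~$\fa$, so that $\al(x)=\langle\al,x\rangle$, and denote their multiplicities by~$m_\al$. Sums and products over~$\al$ run over the positive roots, and $2\rho=\sum m_\al\al$. The symbols $\nabla$, $\nabla^2$ and $\De$ without a subscript refer to the Euclidean space~$\fa$. At a point $x\in\fa$ not lying on a wall, the Riemannian Hessian of a $\K$-invariant function~$u$ is the direct sum of $\nabla^2u$ and of the scalars
\[
T_\al:=\al(\nabla u)\coth\al(x),
\]
each with multiplicity~$m_\al$. In particular, on $\fa^+$,
\begin{equation}\label{eq:radial}
\De_gu=\De u+\sum m_\al T_\al=\frac1w\Div(w\nabla u)=:\De_wu,\qquad w:=\prod(\sinh\al)^{m_\al}.
\end{equation}
Notice that $w$ vanishes on the walls and that
\[
\pd_{\hr}w=(h+q)w,\qquad q:=\sum m_\al\,\al(\hr)(\coth\al-1)>0 .
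\]
Two vectors of $\overline{\fa^+}$ have nonnegative inner product, and there is $h_0>0$ such that $h_0\leq2\rho(\nu)\leq h$ for all unit vectors $\nu\in\overline{\fa^+}$. The decomposition of $M$ into irreducible factors splits $\fa$ into subspaces on which the corresponding factors of~$W$ act irreducibly.

Since $g$ and $G$ are analytic, a solution of~\eqref{eq:P} with $c\neq0$ has analytic boundary and is analytic up to it, by the theorem of Kinderlehrer and Nirenberg~\cite{KN}. As $G$ is nonincreasing, the comparison principle holds for the equation. It gives the necessary condition in Theorem~\ref{th:main}:

\begin{proposition}\label{P.necessary}
Every solution of~\eqref{eq:P} on a bounded domain satisfies $0<c<c_*$ and $u<z_0$.
\end{proposition}

\begin{proof}
Hopf's lemma and the condition $G(0)>0$ imply that $c>0$. The Busemann function $b$ of a geodesic with direction $\hr$ satisfies $|\nabla_gb|=1$ and $\De_gb=2\rho(\hr)=h$. Hence $v:=U_h(\max_{\overline\Om}b-b)$ solves the equation in~$\Om$, and $u\leq v<z_0$. The two functions are different, since $b$ has no critical points and so is not constant on~$\pd\Om$. Both vanish at a boundary point where $b$ attains its maximum, and there Hopf's lemma yields $c<U_h'(0)$.
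\end{proof}

We call a solution \emph{invariant} if $\Om$, and hence~$u$, is $\K$-invariant. In this case we write $D:=\Om\cap\fa$ and $D^+:=D\cap\fa^+$. The gradient of $u$ is tangent to~$\fa$, so $\pd D$ is an analytic hypersurface with normal~$\nu$. If $D$ is convex, its $W$-invariance implies that $0\in D$ and that $\nu\in\overline{\fa^+}$ on $\pd D\cap\fa^+$.

\begin{proposition}\label{P.basic}
An invariant solution has the following properties:
\begin{enumerate}[{\rm (a)}]
\item $|\nabla u|\leq c$. On $\pd D$, the normal $\nu$ is an eigenvector of $\nabla^2u$ and $u_{\nu\nu}<0$.
\item $u(x)\leq U_h(R-\langle\hr,x\rangle)$ in $D^+$, where $R:=\sup_{x\in D}\langle\hr,x\rangle$.
\item Writing $\Psi:=\Psi_H(u)$, which lies in $(0,c]$, one has
\begin{equation}\label{eq:poho}
\int_{D^+}\Big[h\,|\nabla u+\Psi\hr|^2+q\,(|\nabla u|^2+\Psi^2)\Big]w\leq(H-h)\int_{D^+}(|\nabla u|^2+\Psi^2)\,w .
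\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:radial}, in $D^+$ we have
\[
\tfrac12\De_w|\nabla u|^2=|\nabla^2u|^2+\sum m_\al\frac{\al(\nabla u)^2}{\sinh^2\al}-G'(u)|\nabla u|^2\geq0 .
\]
By invariance and continuity, $|\nabla_gu|^2$ is subharmonic in all of~$\Om$. It equals $c^2$ on the boundary and vanishes at the maximum of~$u$. The maximum principle and Hopf's lemma give $|\nabla u|\leq c$ and $u_{\nu\nu}<0$. Differentiating $|\nabla u|^2=c^2$ along $\pd D$ shows that $\nu$ is an eigenvector.

The function in~(b) is a nonnegative supersolution, because $\De_w\langle\hr,x\rangle=h+q>h$. To compare it with~$u$, multiply by the positive part of the difference and integrate by parts against~$w$. The walls do not contribute.

To prove~(c), let $F$ and $\Theta$ be the primitives of $G$ and $\Psi_H$ that vanish at~$0$. By~\eqref{eq:Psi},
\[
E:=\tfrac12|\nabla u|^2-F(u)+\tfrac12c^2=\tfrac12(|\nabla u|^2+\Psi^2)-H\Theta(u).
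\]
The vector field $w(E\hr-u_{\hr}\nabla u)$ has divergence $(h+q)Ew$, and its normal component vanishes on~$\pd D^+$. Hence $\int_{D^+}(h+q)Ew=0$. Since also $\int_{D^+}(h+q)\Theta(u)w=-\int_{D^+}\Psi u_{\hr}w$, we get
\[
\int_{D^+}\Big[(h+q)(|\nabla u|^2+\Psi^2)+2H\Psi u_{\hr}\Big]w=0.
\]
Thus the left side of~\eqref{eq:poho} equals $-2(H-h)\int_{D^+}\Psi u_{\hr}w$, and the inequality follows.
\end{proof}

The next proposition says that, where it is almost flat, $\pd D$ behaves like a hypersurface whose $\K$-orbit has constant mean curvature~$H$. A relation of this kind between the two problems appears in Euclidean space in~\cite{PPW}.

\begin{proposition}\label{P.barrier}
There are constants $C,\de>0$, depending only on $M$ and~$G$, with the following property. Consider an invariant solution, a point $x_0\in\pd D$, and a ball $B=B_r(x_0)\subset\fa^+$ of radius $r\geq C$ at distance at least~$1$ from the walls. Let $d\in C^2(B)$ satisfy $d(x_0)=0$, $|\nabla d(x_0)|=1$ and
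\[
\big||\nabla d|^2-1\big|+|\De_wd+\ka|\leq\theta\quad\text{in }B,
\]
where $\ka\in[h_0/2,2h]$ and $\theta\leq\de$.
\begin{enumerate}[{\rm (a)}]
\item If $B\cap\{d>0\}\subset D$, then $H\leq\ka+C(\theta+e^{-\de r})$.
\item If $B\cap D\subset\{d>0\}$, then $H\geq\ka-C(\theta+e^{-\de r})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi:=\exp\big(2\de\sqrt{1+|x-x_0|^2}\big)$ and $\zeta:=(e^{\ka d/2}-1)\chi$. Since $\nabla\log w$ is bounded in~$B$, we have $|\nabla\chi|+|\De_w\chi|\leq C\de\chi$. If $\de$ is small, on $\{d\geq0\}$ we then have
\[
\De_w\zeta\leq\Big(-\frac{\ka^2}4+C\de\Big)e^{\ka d/2}\chi\leq-\frac{\ka^2}8,\qquad
\big|\De_wU_\ka(d)+G(U_\ka(d))\big|\leq C\theta .
\]
Set $v_\pm:=U_\ka(d)\pm\ep\zeta$, where $\ep:=C_1(\theta+e^{-\de r})$ and $C_1$ is large. On $\{d\geq0\}$, $v_+$ is a supersolution, and $v_-$ is a subsolution where it is positive.

On $\pd B_{r/2}(x_0)\cap\{d\geq0\}$ one has $\ep\zeta\geq C_1\ka d/2$ and $U_\ka(d)\leq Cd$, so $v_-\leq0$. In case~(a) it follows that $v_-\leq u$ in $B_{r/2}(x_0)\cap\{d>0\}$. Differentiating at~$x_0$ gives $c\geq\gamma(\ka)-C\ep$.

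In case~(b), we claim that $u(x)\leq2c\,d(x)$ for $x\in\pd B_{r/2}(x_0)\cap D$. If $d(x)<r/4$, the curve of steepest descent of~$d$ from~$x$ leaves $D$ within length $2d(x)$, and the claim follows from $|\nabla u|\leq c$. Otherwise $u(x)\leq c|x-x_0|\leq2c\,d(x)$. Therefore $u\leq v_+$ in $B_{r/2}(x_0)\cap D$, and $c\leq\gamma(\ka)+C\ep$. As $c=\gamma(H)$, both statements now follow from Proposition~\ref{P.ode}.
\end{proof}

\begin{corollary}\label{C.balls}
Consider a sequence of invariant solutions with $D_j$ convex.
\begin{enumerate}[{\rm (a)}]
\item Suppose that $B_j\subset D_j^+$ are balls whose radii and distances to the walls tend to infinity, and that $B_j$ touches $\pd D_j$ at a point with normal~$\nu_j$. Then $H_j\to h$ and $\nu_j\to\hr$.
\item $c_j\to c_*$ if and only if\/ $\dist(0,\pd D_j)\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $d$ be the signed distance to $\pd B_j$, positive inside. On a ball around the contact point whose radius tends to infinity slowly enough, $\De_wd=-2\rho(\nu_j)+o(1)$. Proposition~\ref{P.barrier} gives $h<H_j\leq h\langle\hr,\nu_j\rangle+o(1)$, which proves~(a).

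If $r_j:=\dist(0,\pd D_j)\to\infty$, take the ball with center $r_j\hr/2$ and radius $\sqrt{r_j}$, and move it in the direction $\hr$ until it touches~$\pd D_j$. By~(a), $c_j\to c_*$. Conversely, \eqref{eq:poho} shows that $\inf_{D_j^+}q\leq H_j-h$. So if $c_j\to c_*$, there are points $x_j\in D_j\cap(t_j\hr+\fa^+)$ with $t_j\to\infty$. Then $\langle x_j,\nu\rangle\geq t_jh_0/h$ for every unit vector $\nu\in\overline{\fa^+}$. By $W$-invariance, the support function of $D_j$ tends to infinity uniformly.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{S.main}

Let $\cS$ be the set of invariant solutions $(\Om,u,c)$ such that $D$ is convex and $u$ is concave on~$D$. In view of Proposition~\ref{P.necessary}, it remains to construct the curve, which we will find inside~$\cS$. The proof has three steps.

\subsection*{Step 1: Concave solutions are strongly concave}

The following fact will make $\cS$ open in the set of invariant solutions.

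\begin{proposition}\label{P.concave}
For every solution in $\cS$, the Riemannian Hessian of $u$ is negative definite on~$\overline\Om$.
\end{proposition}

\begin{proof}
Write $\hat\al:=\al/|\al|$. Since $\al(\nabla u)$ vanishes on the wall $\al=0$,
\begin{equation}\label{eq:T}
T_\al(x)=\al(x)\coth\al(x)\int_0^1u_{\hat\al\hat\al}\big(x-a\langle x,\hat\al\rangle\hat\al\big)\,da .
\end{equation}
Hence $T_\al$ is smooth and nonpositive on~$\overline D$, the equation
\begin{equation}\label{eq:flat}
\De u+\sum m_\al T_\al+G(u)=0
\end{equation}
holds on all of~$\overline D$, and it suffices to prove that $\nabla^2u<0$ there.

We first observe that
\begin{equation}\label{eq:sign}
\al(x)\,\al(\nabla u(x))<0\qquad\text{if }x\in\overline D\text{ and }\al(x)\neq0 .
\end{equation}
Indeed, on the chord of $\overline D$ through $x$ with direction~$\al$, the function $u$ is concave, analytic and symmetric about the wall. If its derivative vanished at~$x$, it would be constant, hence zero, on the chord. The compact analytic hypersurface $\pd D$ would then contain a segment, which is impossible.

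Suppose that the kernel $N$ of $\nabla^2u(x_0)$ is nontrivial for some $x_0\in\overline D$. We claim that
\begin{equation}\label{eq:claim}
\nabla u_{\xi\xi}(x_0)=0\quad\text{and}\quad\nabla^2u_{\xi\xi}(x_0)\leq0\qquad\text{for all }\xi\in N .
\end{equation}
The function $u_{\xi\xi}$ attains its maximum at~$x_0$, so this is clear if $x_0\in D$. If $x_0\in\pd D$, then $\xi\perp\nu$ by Proposition~\ref{P.basic}(a). Take a curve in $\pd D$ through $x_0$ with velocity~$\xi$, and let $\xi'$ be its acceleration. Differentiating $u=0$ twice along it gives $\xi'\perp\nu$. Differentiating $|\nabla u|^2=c^2$ twice gives
\[
|\nabla^2u\,\xi|^2+\nabla^2u(\nabla u,\xi')+\langle\nabla u,\nabla u_{\xi\xi}\rangle=0 .
\]
The first two terms vanish, so $\pd_\nu u_{\xi\xi}(x_0)=0$. The tangential derivatives of $u_{\xi\xi}$ vanish as well. Therefore its Hessian is nonpositive on a half-space of directions, and hence on all of them. This proves~\eqref{eq:claim}.

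Now fix a nonzero $\xi\in N$ and apply $\pd_\xi^2$ to~\eqref{eq:flat} at~$x_0$. We have $\De u_{\xi\xi}\leq0$ and $\pd_\xi^2G(u)=G''(u)u_\xi^2\leq0$. For the terms $T_\al$ there are three cases.
\begin{enumerate}[{\rm (1)}]
\item If $\al(x_0)=0$ and $\al(\xi)=0$, then~\eqref{eq:T} gives $\pd_\xi^2T_\al=u_{\xi\xi\hat\al\hat\al}\leq0$.
\item If $\al(x_0)=0$ and $\al(\xi)\neq0$, then $\hat\al\in N$, because $N$ is invariant under the reflection in the wall. By~\eqref{eq:claim} applied to~$\hat\al$, the integral in~\eqref{eq:T} vanishes at $x_0$ together with its gradient, and its Hessian is nonpositive. Hence $\pd_\xi^2T_\al\leq0$.
\item If $\al(x_0)\neq0$, then~\eqref{eq:claim} and $\nabla^2u\,\xi=0$ give
\[
\pd_\xi^2T_\al=2\al(\xi)^2\,\frac{\cosh\al(x_0)}{\sinh^3\al(x_0)}\,\al(\nabla u).
\]
By~\eqref{eq:sign}, this is negative unless $\al(\xi)=0$.
\end{enumerate}
Since the terms add up to zero, $\xi$ is orthogonal to the span $V$ of the roots with $\al(x_0)\neq0$. The space $V$ is $W$-invariant: a reflection in a root of this kind preserves~$V$, and a reflection in any other root fixes~$x_0$. Thus $V$ is the sum of the irreducible factors of $\fa$ in which $x_0$ has a nonzero component. It follows that there is an irreducible factor $\fa_1$ in which $x_0$ has zero component and $\xi$ does not. As $N$ is invariant under the Weyl group of this factor, $\fa_1\subset N$.

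Let $M_1$ be the corresponding factor of~$M$, and let $v:=\De_{M_1}u$ be the Laplacian of $u$ along it. Then $v\leq0$, $v(x_0)=0$, and
\[
\De_gv+G'(u)v=-G''(u)\,|\nabla_{M_1}u|^2\geq0 .
\]
On $\fa_1^\perp$, the function $v$ is a linear combination with constant coefficients of derivatives $u_{\xi\xi}$ with $\xi\in\fa_1$. If $x_0\in\pd D$, then $\nu\in\fa_1^\perp$ by symmetry, so $\pd_\nu v(x_0)=0$ by~\eqref{eq:claim}. Whether $x_0$ is an interior or a boundary point, the strong maximum principle and Hopf's lemma now imply that $v\equiv0$. Then $u$ is harmonic on each slice of~$\Om$ parallel to~$M_1$, with zero boundary values. This contradicts $u>0$.
\end{proof}

\subsection*{Step 2: Compactness of the set of concave solutions}

In order to include the limit $c\to0$, we rescale. Let $g_{ij}$ be the components of the metric in normal coordinates on $T_oM=\R^n$, and let $g_c$ be the metric with components $g_{ij}(cx)$. It depends analytically on $c\in\R$, and $g_0$ is Euclidean. Given a solution, we set $\hu(x):=c^{-2}u(\exp_o(cx))$ and denote the domain of this function by~$\widehat\Om$. Then
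\begin{equation}\label{eq:resc}
\De_{g_c}\hu+G(c^2\hu)=0\ \text{ in }\widehat\Om,\qquad \hu=0\ \text{ and }\ |\nabla_{g_c}\hu|=1\ \text{ on }\pd\widehat\Om .
\end{equation}

\begin{proposition}\label{P.compact}
Let $(\Om_j,u_j,c_j)$ be a sequence in $\cS$ with $c_j\to c\in[0,c_*)$. Then the domains $\widehat\Om_j$ are uniformly bounded, and a subsequence of $(\widehat\Om_j,\hu_j)$ converges smoothly. If $c>0$, the limit corresponds to an element of~$\cS$. If $c=0$, the limit domain is the ball of radius $n/G(0)$ centered at the origin.
\end{proposition}

\begin{proof}
The Riemannian Hessian of $u_j$ is negative and has trace $-G(u_j)\geq-G(0)$. The eigenvalues of the Euclidean Hessian of $\hu_j$ on $\R^n$ are those of $\nabla^2u_j$ and the numbers $T_\al/(\al\coth\al)$, so they lie in $[-G(0),0)$. The Euclidean gradient of $\hu_j$ vanishes at the origin and has length~$1$ on the boundary. Hence $\widehat\Om_j$ is a convex set that contains the ball of radius $1/G(0)$, and its principal curvatures are at most~$G(0)$. Starting from these $C^{1,1}$ bounds, the hodograph transform and Schauder estimates~\cite{KN} bound all the derivatives of $\hu_j$ of positive order, and those of the boundary, on bounded subsets of~$\R^n$.

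Next, $\dist(0,\pd\widehat\Om_j)$ is bounded, and so is $\hu_j$. For $c>0$ this is Corollary~\ref{C.balls}(b). For $c=0$, suppose that $\Om_j$ contains a geodesic ball of radius $r:=4nc_j/G(0)$. Move it until it touches the boundary, and call $p$ its center. For large~$j$, the function $G(0)(r^2-\dist(\cdot,p)^2)/(4n)$ is a subsolution in this ball. Its gradient has length $2c_j$ at the contact point, which is a contradiction.

Let us show that the domains are bounded. Passing to a subsequence, write $\fa=\fa_1\oplus\fa_2$, where the projections of $\widehat D_j:=\widehat\Om_j\cap\fa$ on the irreducible factors of $\fa_1$ are bounded, while on each irreducible factor of $\fa_2$ their diameters tend to infinity. By convexity and $W$-invariance, each of these projections is contained in~$\widehat D_j$. By irreducibility, it contains a centered ball of radius comparable to its diameter. In particular, $\fa_1\neq0$.

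Suppose that $\fa_2\neq0$. Then, along a subsequence, $\widehat D_j$ converges locally smoothly to a cylinder $D'\times\fa_2$ with $D'$ bounded. The limit $\hu$ of $\hu_j$ is concave and nonnegative, so it does not depend on~$x_2\in\fa_2$. We will derive a stability inequality that this cylinder does not satisfy.

We drop the index~$j$ for a moment. Write $\rho=\rho_1+\rho_2$ and set
\[
\psi_i:=-\langle\rho_i,\nabla\hu\rangle=\frac12\sum_{\al\in\fa_i}m_\al\,\al(-\nabla\hu),\qquad
w_c:=\prod\Big(\frac{\sinh c\al}{c}\Big)^{m_\al}.
\]
By~\eqref{eq:sign}, each summand of $\psi_i$ is positive when $x_i$ lies in the open chamber~$\fa_i^+$. Differentiating the equation, and writing $\cL:=\De_{w_c}+c^2G'(c^2\hu)$, we find
\begin{equation}\label{eq:Lpsi}
\cL\psi_i=\sum_{\al\in\fa_i}m_\al\,\frac{c^2\al(\rho_i)}{\sinh^2c\al}\,\al(-\nabla\hu).
\end{equation}
Moreover, Proposition~\ref{P.basic}(a) gives $\pd_\nu\psi_i=\beta\psi_i$ on $\pd\widehat D$, where $\beta:=-\hu_{\nu\nu}$. Now use the weight $\omega:=w_c\,e^{-2c\rho_2(x)}$. By concavity and~\eqref{eq:Lpsi},
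\[
\De_\omega\psi_2+c^2G'(c^2\hu)\psi_2=\cL\psi_2+2c\,\nabla^2\hu(\rho_2,\rho_2)\leq Cd_2^{-2}\psi_2,
\]
where $d_2$ is the distance from $x_2$ to the walls of~$\fa_2^+$. Let $\phi$ be a smooth function with compact support in $\fa_1\times\fa_2^+$. Multiplying by $\phi^2\omega/\psi_2$, integrating by parts and using $\langle\nabla\psi_2,\nabla(\phi^2/\psi_2)\rangle\leq|\nabla\phi|^2$, we get
\begin{equation}\label{eq:stable}
\int_{\pd\widehat D\cap\fa^+}\beta\phi^2\omega\leq\int_{\widehat D^+}\Big(|\nabla\phi|^2-c^2G'(c^2\hu)\phi^2+Cd_2^{-2}\phi^2\Big)\omega .
\end{equation}

This inequality passes to the limit, with the obvious meaning of the weights if $c=0$. On the cylinder, $\psi_1$ depends only on~$x_1$ and is not identically zero. Since $D'$ is bounded, \eqref{eq:Lpsi} gives $\cL\psi_1\geq\de\psi_1$ for some $\de>0$. Taking $\phi=\chi(x_2)\psi_1(x_1)$ in~\eqref{eq:stable} and integrating by parts in~$x_1$, we obtain
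\[
\de\int_{\fa_2^+}\chi^2\omega_2\leq\int_{\fa_2^+}\big(|\nabla\chi|^2+Cd_2^{-2}\chi^2\big)\omega_2,\qquad
\omega_2:=\prod_{\al\in\fa_2}\Big(\frac{1-e^{-2c\al}}{2c}\Big)^{m_\al}.
\]
Let $\chi(x_2):=\chi_0(x_2/T)$, with $\chi_0\in C_c^\infty(\fa_2^+)$ fixed and nonzero. On the support of~$\chi$, the ratio between the maximum and the minimum of $\omega_2$ is bounded independently of~$T$. Hence $\de\leq CT^{-2}$ for all~$T$, which is absurd.

Thus $\fa_2=0$, and a subsequence converges smoothly to a bounded invariant concave solution of~\eqref{eq:resc}. If $c=0$, its domain is a ball by Serrin's theorem~\cite{Serrin}. The ball is centered at the origin by invariance, and the Neumann condition fixes its radius.
\end{proof}

\subsection*{Step 3: Analytic continuation and conclusion of the proof}

Set $X:=C^{2,1/2}(S^{n-1})$ and $Y:=C^{1,1/2}(S^{n-1})$, and let $X^\K$ and $Y^\K$ be the subspaces of $\K$-invariant functions. For $c\in\R$ and a positive $v\in X$, let $\hu_{c,v}$ be the positive solution of $\De_{g_c}\hu+G(c^2\hu)=0$ in $\{|x|<v(x/|x|)\}$ that vanishes on the boundary. It exists and is unique because $G(0)>0$ and $G$ is nonincreasing. Define
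\[
\cF(c,v)(\theta):=|\nabla_{g_c}\hu_{c,v}|\big(v(\theta)\theta\big)-1,\qquad\theta\in S^{n-1}.
\]
The zeros of $\cF$ are solutions of~\eqref{eq:resc}.

The map $\cF$ is real analytic with values in~$Y$. To see this near a given~$v_0$, pull the Dirichlet problem back to the domain of $v_0$ by a diffeomorphism that depends affinely on~$v$. The resulting equation is analytic in all its arguments, and its linearization is invertible because $G'\leq0$. The analytic implicit function theorem then applies.

At a zero of $\cF$, the usual formula for shape derivatives gives
\[
D_v\cF(c,v)\dot v=-\pd_\nu\phi+\beta\phi ,
\]
where $\beta=-\hu_{\nu\nu}$ and $\phi$ solves $\De_{g_c}\phi+c^2G'(c^2\hu)\phi=0$ with boundary values $\langle\pd_r,\nu\rangle\dot v$. The factor $\langle\pd_r,\nu\rangle$ is smooth and positive. If $\beta$ is replaced by $-1$, the operator becomes invertible, by the solvability of the Robin problem. Hence $D_v\cF$ is Fredholm of index zero, both from $X$ to~$Y$ and from $X^\K$ to~$Y^\K$.

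Let $r_0:=n/G(0)$. At $(c,v)=(0,r_0)$, the operator acts on spherical harmonics of degree~$l$ as multiplication by $(1-l)/r_0$. Therefore
\begin{equation}\label{eq:ker}
\ker D_v\cF(0,r_0)=\{\text{linear functions}\},
\end{equation}
and this space meets $X^\K$ only at~$0$. By the implicit function theorem, the invariant zeros near $(0,r_0)$ form a single analytic arc parametrized by~$c$. For small $c>0$ they belong to~$\cS$, because $\hu_{0,r_0}$ has negative definite Hessian.

We regard $\cS$ as a subset of $(0,c_*)\times X^\K$. By Proposition~\ref{P.concave}, it is open in the set of invariant zeros of~$\cF$. By Proposition~\ref{P.compact}, the projection $c\colon\cS\to(0,c_*)$ is proper, and there is $c_0>0$ such that the part of $\cS$ over $(0,c_0)$ is just the above arc.

We now use Dancer's structure theorem~\cite{Dancer}, in the form developed in~\cite[Chapter~7 and Section~9.1]{BT}. Consider a real analytic map $\cF(c,v)$ between Banach spaces, with $c\in\R$, such that $D_v\cF$ is Fredholm of index zero at every zero. Call a zero \emph{regular} if $D_v\cF$ is invertible there. Then, near any of its points~$z$, the closure of the set of regular zeros is a finite union of arcs. Each arc is the image of an injective analytic map on $(-1,1)$ that sends $0$ to~$z$. The arcs meet only at~$z$, and all their other points are regular.

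Apply this to $\cF\colon\R\times X^\K\to Y^\K$. Take the closure in $\cS$ of the regular zeros, and separate the arcs at each point where several of them meet. This produces a one-dimensional manifold without boundary that maps properly to~$\cS$, so $c$ is a proper map from it to $(0,c_*)$. The component that contains the arc over $(0,c_0)$ is not compact. We parametrize it by $s\in(0,\infty)$, in such a way that $s\to0$ corresponds to $c\to0$ along that arc. By properness, $c_s$ tends to $0$ or to $c_*$ as $s\to\infty$. The first option is impossible, because the manifold has only one point over each $c<c_0$. Hence $c_s\to c_*$, and $c_s$ takes every value in $(0,c_*)$.

Item~(i) of Theorem~\ref{th:main} is Proposition~\ref{P.concave}, and the domains exhaust~$M$ by Corollary~\ref{C.balls}(b). This completes the proof.\qed

\section{Symmetry results for domains of arbitrary size}\label{S.rigid}

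In this section we let $\cF$ act on the whole space~$X$, without imposing any invariance.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $(c_s,v_s)$ be the curve constructed above, and set $A_s:=D_v\cF(c_s,v_s)\colon X\to Y$. Near each~$s$ the curve has an analytic parameter, in terms of which these operators form an analytic family of Fredholm operators. By a Lyapunov--Schmidt reduction, their kernels are isomorphic to those of an analytic family of matrices. Looking at the minors, we see that the dimension of the kernel takes a constant value $N(s)$ on a punctured neighborhood of~$s$. The function $N$ is locally constant, hence constant. By~\eqref{eq:ker} and upper semicontinuity, $\dim\ker A_s\leq n$ for all small~$s$. Thus $N\leq n$, and
\[
\cE:=\{s:\dim\ker A_s>n\}
\]
is closed, discrete and bounded away from~$0$.

For small $\xi\in T_oM$, let $v_{s,\xi}$ be the radial function, in the rescaled coordinates, of the image of $\Om_s$ under the transvection generated by~$\xi$. Since $\pd\Om_s$ is analytic, $\xi\mapsto v_{s,\xi}$ is a smooth map into~$X$, and $\cF(c_s,v_{s,\xi})=0$. Its differential at $0$ is injective, for otherwise the bounded set $\Om_s$ would be invariant under a one-parameter group of transvections.

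Let $s\notin\cE$. Then this differential is a $\K$-equivariant isomorphism from $T_oM$ onto $\ker A_s$. In particular the kernel contains no invariant function other than~$0$, so $(c_s,v_s)$ is a regular zero and $c$ is an analytic parameter for the curve near~$s$. The points $(c_{s'},v_{s',\xi})$, with $(s',\xi)$ near $(s,0)$, therefore form an $(n+1)$-dimensional submanifold $Z$ of $\R\times X$ contained in~$\cF^{-1}(0)$.

Let $\Pi$ be a projection of $Y$ onto the range of~$A_s$. By the implicit function theorem, $\{\Pi\cF=0\}$ is also an $(n+1)$-dimensional submanifold near $(c_s,v_s)$. Since $Z\subset\cF^{-1}(0)\subset\{\Pi\cF=0\}$, the three sets coincide in a neighborhood of this point. Finally, by Schauder estimates, a solution domain close to $\Om_s$ has Neumann constant close to~$c_s$. It thus corresponds to a point of~$Z$, which proves the theorem.
\end{proof}

\section{The shape of large solution domains}\label{S.shape}

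We now prove Theorem~\ref{th:shape}, again in three steps. The index $j$ is often omitted, and all limits are taken as $j\to\infty$. By Corollary~\ref{C.balls}(b), $r:=\dist(0,\pd D)\to\infty$, and hence $R\to\infty$.

\subsection*{Step 1: Convergence to the polytope}

By $W$-invariance, $D\subset R\cP$, and there is a point $\bar x\in\overline{D^+}$ with $\langle\hr,\bar x\rangle=R$. For a small constant $\de_0$, the ball with center $r\hr/2$ and radius $\de_0r$ lies in $D^+$, at distance at least $\de_0r$ from the walls. Its image under the homothety with center $\bar x$ and ratio $r^{-1/2}$ is a ball $B\subset D^+$ of radius $\de_0\sqrt r$, at distance at least $\de_0\sqrt r$ from the walls. The center $x_B$ of $B$ satisfies $\langle\hr,x_B\rangle=(1-o(1))R$.

Fix $z\in\fa^+$ with $\langle\hr,z\rangle<1$, and translate $B$ so that its center moves along the segment from $x_B$ to~$Rz$. The distance from the ball to the walls tends to infinity uniformly along the way. Suppose that the ball leaves~$D$. In its last position inside~$D$, it touches $\pd D$ at a point whose normal satisfies $\langle\nu,z-x_B/R\rangle\geq0$. But $\nu\to\hr$ by Corollary~\ref{C.balls}(a), so this product tends to $\langle\hr,z\rangle-1<0$. Hence $Rz\in D$ for large~$j$. Together with convexity and $W$-invariance, this proves item~(i).

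\subsection*{Step 2: The limit equation on a facet}

Define
\[
\tau(y):=\sup\{t:y+t\hr\in D\},\qquad f_j(\eta):=\tau(R\eta)-R .
\]
These functions are concave, and $\sup f_j=0$. By Step~1, on each compact subset of $\Gamma$ the function $f_j$ is defined for large~$j$ and is $o(R)$. By concavity, also $\nabla f_j=o(R)$ there.

\begin{proposition}\label{P.limit}
Along a subsequence, $(H-h)R^2$ converges to some $\mu\geq0$, and $f_j$ converges locally uniformly in $\Gamma$ to a concave function~$f$. The function $\vp:=e^{hf/2}$ satisfies $\De\vp+\frac12h\mu\,\vp=0$ in~$\Gamma$.
\end{proposition}

\begin{proof}
We pass to the limit in the viscosity sense, as in the flatness arguments of Savin~\cite{Savin} and De Silva~\cite{DeSilva}. Let $\eta_j$ stay in a compact subset of~$\Gamma$, and let $\ell\to\infty$ and $A\geq1$ satisfy $\ell=O(R)$ and $A=o(\ell)$. Suppose that
\[
\tilde f_j(z):=\frac{\tau(R\eta_j+\ell z)-\tau(R\eta_j)}A
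\]
converges uniformly to $\tilde f$ near a point~$\bar z$, and that $\eta_j+\ell\bar z/R$ also stays in a compact subset of~$\Gamma$. Let $P$ be a quadratic polynomial such that $\tilde f-P$ has a strict local minimum at~$\bar z$. We claim that
\begin{equation}\label{eq:test}
\frac{(H-h)\ell^2}{A^2}\leq-\frac{\De P}A-\frac h2|\nabla P(\bar z)|^2+o(1),
\end{equation}
and that the opposite inequality holds in the case of a strict local maximum.

Indeed, $\tilde f_j-P$ attains its minimum (or maximum) over a fixed neighborhood of $\bar z$ at points $z_j\to\bar z$. Let $x_0$ be the point of the graph of $\tau$ over $R\eta_j+\ell z_j$. Set $p:=A|\nabla P(z_j)|/\ell$ and
\[
d(y+t\hr):=(1+p^2)^{-1/2}\Big[A\,P\Big(\frac{y-R\eta_j}\ell\Big)-t+\text{const}\Big],
\]
where the constant is chosen so that $d(x_0)=0$. In the ball of radius $\sqrt\ell$ around~$x_0$, the inclusion required in Proposition~\ref{P.barrier}(a) (respectively, (b)) holds. In this ball $\nabla\log w=h\hr+O(e^{-\de R})$ for some $\de>0$, so
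\[
|\nabla d|^2=1+O(A^2\ell^{-5/2}),\qquad\De_wd=-\ka+O(e^{-\de R}),\qquad
\ka:=\frac{h-A\ell^{-2}\De P}{\sqrt{1+p^2}} .
\]
Thus $H\leq\ka+o(A^2\ell^{-2})$ (respectively, $H\geq\ka-o(A^2\ell^{-2})$). The claim follows upon expanding~$\ka$.

Next we show that $\nabla f_j$ is locally bounded. Given a closed ball $\Gamma'\subset\Gamma$, let $A$ be the maximum of $\dist(\eta,\pd\Gamma')|\nabla f_j(\eta)|$ over~$\Gamma'$, and let $\eta_j$ be a point where it is attained. Suppose that $A\to\infty$ along a subsequence, and set $\ell:=\frac12R\dist(\eta_j,\pd\Gamma')$. Then $A/\ell=2|\nabla f_j(\eta_j)|/R\to0$. On the unit ball, the concave functions $\tilde f_j$ satisfy $|\nabla\tilde f_j|\leq1$ and $|\nabla\tilde f_j(0)|=1/2$. A subsequence therefore converges to a nonconstant concave function~$\tilde f$. By Alexandrov's theorem, $\tilde f$ is twice differentiable at some point $\bar z$ where its gradient is not zero. At this point it can be touched strictly from below by a quadratic polynomial. Then~\eqref{eq:test} gives $H<h$ for large~$j$, a contradiction.

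In particular $|\nabla f_j(0)|\leq C$. Since $f_j$ is concave, its domain is uniformly bounded and $\sup f_j=0$, it follows that $f_j(0)\geq-C$. So a subsequence of $f_j$ converges locally uniformly to a concave function $f\leq0$.

Now take $\eta_j=0$, $A=1$ and $\ell=R$. Touching $f$ from below at a single point, \eqref{eq:test} shows that $(H-h)R^2$ is bounded, so we may assume that it tends to some~$\mu\geq0$. The two forms of~\eqref{eq:test} then say that $f$ is a viscosity solution of
\[
\De f+\frac h2|\nabla f|^2+\mu=0 .
\]
Hence $\vp$ solves the linear equation in the statement in the viscosity sense, and therefore classically.
\end{proof}

\subsection*{Step 3: The boundary condition and conclusion of the proof}

So far the walls have played no role. They enter through the function $q$ in~\eqref{eq:poho}, and they impose a Dirichlet condition. When $k=2$, ``almost every'' refers below to both endpoints of~$\Gamma$.

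\begin{proposition}\label{P.dirichlet}
For almost every $\eta\in\pd\Gamma$, one has $\vp(a\eta)\to0$ as $a\to1^-$.
\end{proposition}

\begin{proof}
Since $D\subset R\cP$ and $w\leq e^{ht}$, we have $\int_{D^+}w\leq CR^{k-1}e^{hR}$. As $H-h=O(R^{-2})$, Proposition~\ref{P.basic} yields
\begin{equation}\label{eq:energy}
\int_{D^+}\big(|\nabla_yu|^2+q\,\Psi_H(u)^2\big)w\leq CR^{k-3}e^{hR}.
\end{equation}

The radial limits of $f$ exist in $[-\infty,0]$ by concavity. If the statement fails, there are a number $N$ and a subset of positive measure of a facet of~$\Gamma$ such that $f\geq-N$ on the segments joining $0$ to this subset. By concavity, $f\geq-N$ on their convex hull. This hull contains a cylinder
\[
\{\eta+a\xi:\eta\in B',\ 0<a\leq a_0\},
\]
where $B'$ is a closed $(k-2)$-dimensional ball in the interior of the facet, $\xi\perp\hr$ is the inner unit normal to the facet, and $a_0$ is small. Let $\al_1$ be the simple root that vanishes on $\hr+B'$.

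For $y\in RB'$ and $t\in[R-N-4,R-N-3]$, consider the line $x(a):=y+a\xi+t\hr$. Along it,
\[
\al_1(x(a))=a\,\al_1(\xi)+(t-R)\,\al_1(\hr),
\]
and the other simple roots are of order~$R$ for $0\leq a\leq a_0R$. Fix a constant $a_1>0$ such that $\al_1(x(a))\geq1$ for $a\geq a_1$, and let $\ep\in(0,a_0)$. We claim that, for large~$j$ and with some $\de>0$ independent of $j$ and~$\ep$:
\begin{enumerate}[{\rm (1)}]
\item $w(x(a))\geq\de e^{hR}$ for $a_1\leq a\leq\ep R$;
\item $q\,\Psi_H(u)^2\geq\de$ at the points $x(a)\in D$ with $a_1\leq a\leq a_1+1$;
\item $u(x(\ep R))\geq\de$.
\end{enumerate}
The first bound is immediate. The second holds because $\al_1$ is bounded at those points, while $\Psi_H\geq\Psi_{2h}$ and $u\leq U_h(N+4)<z_0$ by Proposition~\ref{P.basic}(b). For the third, the convergence $f_j\to f$ shows that $D^+$ contains the unit ball centered at $x(\ep R)$. This ball is far from the walls, so $\de(1-|x-x(\ep R)|^2)$ is a subsolution in it if $\de$ is small.

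Extend $u$ by zero outside~$D$. If $x(a)\in D$ for all $a\in[a_1,a_1+1]$, the integral of $q\,\Psi_H(u)^2$ over this segment is at least~$\de$. Otherwise $u$ vanishes somewhere on the segment, and the Cauchy--Schwarz inequality gives
\[
\int_{a_1}^{\ep R}|\nabla_yu(x(a))|^2\,da\geq\frac{\de^2}{\ep R}.
\]
Integrating in $y$ and~$t$, we conclude that for large $j$ the left side of~\eqref{eq:energy} is at least $\de'\ep^{-1}R^{k-3}e^{hR}$, with $\de'>0$ independent of~$\ep$. This is a contradiction if $\ep$ is small.
\end{proof}

Let $\vp_i$ be any Dirichlet eigenfunction of~$\Gamma$, with eigenvalue~$\la_i$. Since $\Gamma$ is convex, $\vp_i\in H^2(\Gamma)$. Green's formula applied to $\vp_i$ and $\vp(a\,\cdot)$, with $a<1$, gives
\[
\Big(\la_i-\frac{a^2h\mu}2\Big)\int_\Gamma\vp(a\eta)\,\vp_i(\eta)\,d\eta=-\int_{\pd\Gamma}\vp(a\eta)\,\pd_\nu\vp_i(\eta)\,d\eta .
\]
As $0<\vp\leq1$, the right side tends to~$0$ when $a\to1$, by Proposition~\ref{P.dirichlet} and dominated convergence. Taking $i=1$ we get $h\mu/2=\la_1(\Gamma)$. The other values of $i$ then show that $\vp$ is a multiple of~$\vp_1$.

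In particular, $f\to-\infty$ at $\pd\Gamma$. Hence, for large~$j$, the concave functions $f_j$ attain their supremum, which is~$0$, in a fixed compact subset of~$\Gamma$. Therefore $\max f=0$, that is, $\vp=\vp_1$. The limits $f$ and $\mu$ do not depend on the subsequence, so items (ii) and~(iii) hold for the whole sequence. This completes the proof of Theorem~\ref{th:shape}.\qed

\end{document}
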